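\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{clm}{Claim}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{A short proof of the extended Bourgain--Lindenstrauss--Milman inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Friedland and Sodin proved that the Rademacher average
$\E \|\sum \eps_i x_i v_i\|$ is equivalent, simultaneously for all $x \in \R^n$, to an
average over $(1+\xi)n$ random sign vectors, with a lower constant of order $\xi^2$ for
small $\xi$. Their argument relies on the scalar case, which is a theorem of Rudelson.

\vspace{2mm}
\noindent We give a short proof that includes the scalar case. The main step is to solve a
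random linear system by the Gram--Schmidt process, keeping track of the length of the solution.
\end{abstract}

\section{Introduction}

Fix non-zero vectors $v_1, \dots, v_n$ in a real normed space $(E, \|\cdot\|)$ and an integer
$N > n$. Given independent random signs $\eps_i$ and $\eps_{ij}$ ($i \le n$, $j \le N$), consider
an unconditional norm on $\R^n$ and its empirical version:
\[ \tn{x} = \E \, \Big\| \sum_{i=1}^n \eps_i x_i v_i \Big\|~, \qquad
   \tn{x}_N = \frac1N \sum_{j=1}^N \Big\| \sum_{i=1}^n \eps_{ij} x_i v_i \Big\|~. \]
These two norms are likely to be equivalent even when $N/n$ is close to $1$.

\begin{thm*}
There are universal constants $c, c', C, C' > 0$ with the following property.
If $N = (1+\xi)n$, $\xi > 0$, then
\begin{equation}\label{main}
\P \Big\{ \forall x \in \R^n \quad
   c \min(\xi^2, 1) \, \tn{x} \le \tn{x}_N \le C \, \tn{x} \Big\} \ge 1 - e^{-c' \xi n}~.
\end{equation}
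Moreover, for every $t \ge C'/\sqrt{\xi}$,
\begin{equation}\label{large}
\P \Big\{ \forall x \in \R^n \quad
   (1-t) \, \tn{x} \le \tn{x}_N \le (1+t) \, \tn{x} \Big\} \ge 1 - e^{-c' t^2 \xi n}~.
\end{equation}
\end{thm*}

The case of large $\xi$ goes back to Bourgain, Lindenstrauss and Milman \cite{blm}, and
(\ref{main}) for all $\xi > 0$ is due to Friedland and Sodin \cite{fs}. The proof in \cite{fs}
splits the unit sphere in two. One part is treated by Talagrand's concentration inequality
\cite{t}. The other, which is responsible for the factor $\xi^2$, is treated by quoting the case
$E = \R$ from Rudelson \cite{r} (see \cite{lprtv,afms} for earlier bounds). Rudelson's theorem
rests in turn on small ball estimates of Littlewood--Offord type and on a further decomposition
of the sphere, and so does the sharp bound of Rudelson and Vershynin \cite{rv} for the smallest
singular value; see the survey \cite{r2}.

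Here the scalar case is proved directly, without nets, small ball estimates of this type, or
any decomposition of the sphere (Claims~\ref{sv} and~\ref{l1}). The passage to a general norm
takes a single net, which serves both bounds in (\ref{main}) (Claim~\ref{net}). Apart from
Talagrand's inequality, only classical elementary inequalities are used.

Several devices are borrowed. The weak variance $\sigma$, and its role in combining concentration
with the scalar case, come from \cite{fs}. The estimate for the distance from a column to the span
of the preceding ones is that of Tao and Vu \cite{tv}. Letwin and Polavarapu \cite{lp} also run a
recursion over the columns, to estimate an averaged projection within the Rudelson--Vershynin
scheme. Testing an inverse matrix on a Gaussian vector appears in Sankar, Spielman and Teng
\cite{sst}, and passing from $\ell_2$ to $\ell_1$ by discarding the largest coordinates is
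standard (cf.\ \cite{glr}). What we add is chiefly the moment bound (\ref{moment}), which takes
the place of the small ball theory.

\begin{rmk*}
For large $\xi$, the constants are printed in \cite{fs} as $1 \pm O(\xi^{-2})$. That clause is
false as it stands, and (\ref{large}) is its corrected form. Indeed, take $E = \R$, $n = 2$,
$v_1 = v_2 = 1$ and $x = (1,1)$. Then $\tn{x} = 1$ and $\tn{x}_N = 2B/N$, where $B$ is binomial
with parameters $N$ and $1/2$. For odd $N$ these numbers always differ by at least
$1/N = 1/(2+2\xi)$. The same example shows that the order $\xi^{-1/2}$ in (\ref{large}) is
optimal, as is the factor $t^2$ in the exponent for small $t$.
\end{rmk*}

\section{Proof of Theorem}

Put $d = N - n = \xi n$ and $\delta = d/N$, so that $d$ is a positive integer and
$\frac12 \min(\xi,1) \le \delta < 1$. Let $A$ be the $N \times n$ matrix with columns
$a_i = (\eps_{ij})_{j \le N}$, and let $D(x) = \tn{x}_N - \tn{x}$. We write $|\cdot|$ for the
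Euclidean norm and $\|\cdot\|_1$ for the $\ell_1$ norm. All the constants $c_k, C_k$ are positive
and universal. Define the norm
\[ \sigma(x) = \sup_{|a| \le 1} \Big\| \sum_i a(i) \, x_i v_i \Big\|
   = \sup_{\varphi \in E^*, \, \|\varphi\| \le 1}
     \Big( \sum_i x_i^2 \varphi(v_i)^2 \Big)^{1/2}~. \]
Khinchin's inequality $|y| \le \sqrt2 \, \E |\sum \eps_i y_i|$ (see \cite{s}), applied to
$y_i = x_i \varphi(v_i)$, gives
\begin{equation}\label{khin}
\sigma(x) \le \sqrt2 \, \tn{x}~.
\end{equation}

\vskip 10pt \noindent \textbf{Upper bound:} We prove a two-sided estimate, the other half of which
is needed for the lower bound. The tool is the following inequality (see \cite[Appendix V]{ms} for
the passage from the median to the mean).

\begin{thm*}[Talagrand \cite{t}]
If $f$ is a seminorm on $\R^k$ with $f \le L |\cdot|$, and $\eps$ is a vector of $k$ independent
random signs, then
\begin{equation}\label{tal}
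\P \big\{ |f(\eps) - \E f(\eps)| \ge \tau \big\} \le C_1 e^{-c_1 \tau^2/L^2}~, \qquad \tau > 0~.
\end{equation}
\end{thm*}

Recall also the volume bound: any subset of the unit ball of an $n$-dimensional normed space
contains a $\theta$-net with at most $(1 + 2/\theta)^n$ points.

\begin{clm}\label{net}
For every $\eta \in (0,1)$ there is $K = K(\eta)$ such that, with probability at least $1 - \eta^N$,
\[ |D(x)| \le \tfrac12 \big( \tn{x} + K \sigma(x) \big) \qquad \text{for all } x \in \R^n~. \]
\end{clm}

\begin{proof}
Work in the norm $M(x) = \tn{x} + K\sigma(x)$, and fix a $\frac17$-net of its unit sphere with at
most $15^n$ points. As a function of $A \in \R^{Nn}$, the quantity $\tn{x}_N$ is a seminorm with
mean $\tn{x}$, and by Cauchy--Schwarz one can take $L = \sigma(x)/\sqrt N$ in (\ref{tal}). On the
net we have $\sigma \le 1/K$. So $|D| \le \frac17$ on the whole net, outside an event of probability
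at most $15^n C_1 e^{-c_1 K^2 N/49}$. This is less than $\eta^N$ if $K = K(\eta)$ is large.

Let $\Delta$ be the maximum of $|D|$ on the sphere, so that $\tn{\cdot}_N \le (1+\Delta) M$. If it
is attained at $x$, and $z$ is a point of the net with $M(x - z) \le \frac17$, then
\[ \Delta \le |D(z)| + \tn{x-z}_N + \tn{x-z} \le \frac{1 + (1+\Delta) + 1}{7}~. \]
Thus $\Delta \le \frac12$.
\end{proof}

In view of (\ref{khin}), on the event of Claim~\ref{net} every $x$ satisfies
\begin{equation}\label{two}
\tn{x}_N \le \big( \tfrac32 + K \big) \tn{x} \qquad \text{and} \qquad
\tn{x} \le 2 \, \tn{x}_N + K \sigma(x)~.
\end{equation}

\vskip 10pt \noindent \textbf{Lower bound:} By (\ref{two}), we have to dominate $\sigma(x)$ by
$\tn{x}_N$. We begin with the smallest singular value $s = \min_{|y| = 1} |Ay|$.

\begin{clm}\label{sv}
For all $N > n$, we have $\P \{ s < c_2 \sqrt d \, \delta^{3/4} \} \le e^{-c_3 d}$.
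\end{clm}

\begin{proof}
Let $b_i$ be the component of $a_i$ orthogonal to $a_1, \dots, a_{i-1}$, and let $r_i = N - i + 1$.
Let $G_i$ be the event that $|b_k|^2 \ge \frac23 r_k$ for all $k \le i$.

\smallskip
{\em The event $G_n$ is likely.} Let $P$ be an orthogonal projection of rank $r \ge 1$, and let $a$
be a random sign vector. Then $\E |Pa|^2 = r$. By (\ref{tal}) the variance of $|Pa|$ is at most $C_2$,
so $(\E|Pa|)^2 \ge r - C_2$. A second use of (\ref{tal}) gives, for all large $r$,
\[ \P \big\{ |Pa|^2 < \tfrac23 r \big\} \le e^{-c_4 r}~. \]
After decreasing $c_4$ this holds for all $r \ge 1$, because
$\E|Pa|^4 = r^2 + 2\sum_{j \ne k} P_{jk}^2 \le 3r^2$, and so the Paley--Zygmund inequality bounds the
left-hand side by $26/27$. On $G_{i-1}$, the vector $b_i$ is the image of $a_i$ under a projection
of rank $r_i$ determined by the preceding columns. Hence
\begin{equation}\label{good}
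\P(G_n) \ge \prod_{r > d} (1 - e^{-c_4 r}) \ge 1 - e^{-c_5 d}~.
\end{equation}
(For large $d$, use that the product is at least $1 - \sum_{r>d} e^{-c_4 r}$; for the finitely many
other $d$, use that it is positive.)

\smallskip
{\em A random linear system has a short solution.} Let $g \in \R^n$ be a standard Gaussian vector
independent of $A$. We solve $A^T u = g$ one equation at a time: set $u_0 = 0$ and, on $G_i$,
\[ u_i = u_{i-1} + \frac{g_i - \langle a_i, u_{i-1} \rangle}{|b_i|^2} \, b_i~. \]
By induction, $u_i$ lies in the span of $a_1, \dots, a_i$, and $\langle a_k, u_i \rangle = g_k$ for
$k \le i$. Put
\[ R_i = 1 + |u_i|^2 \quad \text{on } G_i~, \qquad
   Z_i = \frac{g_i - \langle a_i, u_{i-1} \rangle}{\sqrt{R_{i-1}}} \quad \text{on } G_{i-1}~. \]
Since $b_i \perp u_{i-1}$, we have $R_i = R_{i-1} (1 + Z_i^2/|b_i|^2)$ on $G_i$, and therefore
\begin{equation}\label{step}
R_i^{d/3} \, \mathbf{1}_{G_i}
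   \le R_{i-1}^{d/3} \, \mathbf{1}_{G_{i-1}} \exp \Big( \frac{d}{r_i} \cdot \frac{Z_i^2}{2} \Big)~.
\end{equation}
Condition on $(a_k, g_k)_{k < i}$, and suppose that $G_{i-1}$ holds. Then $Z_i$ is a linear
combination of independent signs and a standard Gaussian, and the squares of its coefficients add
up to $1$. So $\E e^{\tau Z_i} \le e^{\tau^2/2}$ for all real $\tau$. Averaging this over a centred
Gaussian $\tau$ of variance $\lambda < 1$ gives $\E e^{\lambda Z_i^2/2} \le (1-\lambda)^{-1/2}$. We
use this conditional bound in (\ref{step}) with $\lambda = d/r_i < 1$, and iterate:
\begin{equation}\label{moment}
\E \, R_n^{d/3} \, \mathbf{1}_{G_n}
   \le \prod_{r = d+1}^{N} \Big( \frac{r}{r-d} \Big)^{1/2}
   = \binom{N}{d}^{1/2} \le \Big( \frac{e}{\delta} \Big)^{d/2}~.
\end{equation}

\smallskip
{\em Duality.} Fix a matrix $A$ for which $G_n$ holds (then $s > 0$), and a unit vector $y$ with
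$|Ay| = s$. For every $g$,
\[ |\langle g, y \rangle| = |\langle u_n, Ay \rangle| \le s \sqrt{R_n}~. \]
The variable $\langle g, y \rangle$ is standard Gaussian, so its absolute moment of order $p = 2d/3$
is at least $(c_6 \sqrt d)^p$. Integrating first over $g$ and then over $A$, we get from (\ref{moment})
\[ \E \, s^{-p} \, \mathbf{1}_{G_n}
   \le (c_6 \sqrt d)^{-p} \Big( \frac e\delta \Big)^{d/2}
   = \Big( \frac{C_3}{\sqrt d \, \delta^{3/4}} \Big)^{p}~. \]
By Markov's inequality and (\ref{good}),
\[ \P \big\{ s < c_2 \sqrt d \, \delta^{3/4} \big\}
   \le e^{-c_5 d} + (C_3 c_2)^{2d/3} \le \big( e^{-c_5} + (C_3 c_2)^{2/3} \big)^d~. \]
It remains to choose $c_2$ so small that the last bracket is less than $1$.
\end{proof}

The scalar lower bound of \cite{r} follows by applying Claim~\ref{sv} to submatrices.

\begin{clm}\label{l1}
With probability at least $1 - e^{-c_3 d/4}$,
\[ \|Ay\|_1 \ge c_7 \, \delta^2 N |y| \qquad \text{for all } y \in \R^n~. \]
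\end{clm}

\begin{proof}
Fix $\alpha \in (0, \frac12]$ with $3\alpha^{2/3} \le c_3/4$, and let
$m = \lfloor \alpha \delta^{3/2} N \rfloor \le d/2$. Since $\log(ez) \le 3z^{1/3}$, the number of ways
to delete $m$ rows from $A$ is
\[ \binom Nm \le \exp \big( 3 N^{1/3} m^{2/3} \big) \le e^{c_3 d/4} \]
(this includes the case $m = 0$). Such a deletion decreases each of $d$ and $\delta$ by at most a
factor of $2$. By Claim~\ref{sv}, outside an event of probability at most
$e^{c_3 d/4} e^{-c_3 d/2}$, all the resulting matrices $A'$ have smallest singular value at least
$\frac13 c_2 \sqrt d \, \delta^{3/4}$.

Given $y$, delete the rows that carry the $m$ coordinates of $Ay$ of largest absolute value. Each
remaining coordinate is at most $\|Ay\|_1/(m+1)$ in absolute value, so
$|A'y|^2 \le \|Ay\|_1^2/(m+1)$. Hence
\[ \|Ay\|_1 \ge \sqrt{\alpha \delta^{3/2} N} \cdot \tfrac13 c_2 \sqrt{\delta N} \, \delta^{3/4} |y|
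   = \tfrac13 c_2 \sqrt\alpha \, \delta^2 N |y|~. \qedhere \]
\end{proof}

Now let $q = e^{-c_3/4}$ and $\eta = (1-q)/2$. The events of Claims~\ref{net} and~\ref{l1} hold
together with probability at least
\[ 1 - q^d - \eta^N \ge 1 - (q+\eta)^d \ge 1 - e^{-c' \xi n}~. \]
Suppose that they do. For $\|\varphi\| \le 1$ and $y_i = x_i \varphi(v_i)$, we have
$\tn{x}_N \ge \frac1N \|Ay\|_1 \ge c_7 \delta^2 |y|$. Taking the supremum over $\varphi$ gives
$\tn{x}_N \ge c_7 \delta^2 \sigma(x)$, and (\ref{two}) yields
\[ \Big( 2 + \frac{K}{c_7 \delta^2} \Big)^{-1} \tn{x} \le \tn{x}_N
   \le \big( \tfrac32 + K \big) \tn{x}~, \qquad x \in \R^n~. \]
This proves (\ref{main}) for every $\xi > 0$.

\vskip 10pt \noindent \textbf{Large $\xi$:} The refinement (\ref{large}) follows by the usual
chaining argument. The difference $D(x) - D(z)$ is the average of $N$ independent copies of
$W - \E W$, where
\[ W = \Big\| \sum \eps_i x_i v_i \Big\| - \Big\| \sum \eps_i z_i v_i \Big\|~, \qquad
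   |W| \le \Big\| \sum \eps_i (x_i - z_i) v_i \Big\|~. \]
By (\ref{tal}) and (\ref{khin}), $W$ is subgaussian with constant $C_4 \tn{x-z}$. Hoeffding's
inequality for subgaussian variables therefore gives
\[ \P \big\{ |D(x) - D(z)| > \tau \, \tn{x-z} \big\} \le 2 e^{-c_8 \tau^2 N}~, \qquad \tau > 0~. \]
Let $\mathcal N_k$ be a $2^{-k}$-net of the unit ball of $\tn{\cdot}$ with at most $5^{kn}$ points,
where $\mathcal N_0 = \{0\}$. Apply the last inequality with $\tau = kt/6$ to all pairs in
$\mathcal N_k \times \mathcal N_{k-1}$, for all $k \ge 1$. Since $t^2 N \ge C'^2 n$, the total
exceptional probability is at most
\[ \sum_{k \ge 1} 2 \cdot 25^{kn} e^{-c_8 k^2 t^2 N/36} \le e^{-c' t^2 N} \le e^{-c' t^2 \xi n}~, \]
provided $C'$ is large and $c'$ is small. Given $x$ in the ball, let $x^{(k)}$ be a nearest point of
$\mathcal N_k$. Outside the exceptional event,
\[ |D(x)| \le \sum_{k \ge 1} \big| D(x^{(k)}) - D(x^{(k-1)}) \big|
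   \le \sum_{k \ge 1} \frac{kt}{6} \cdot 3 \cdot 2^{-k} = t~, \]
and (\ref{large}) follows by homogeneity. $\hfill\square$

\begin{thebibliography}{99}

\bibitem{afms} S.~Artstein-Avidan, O.~Friedland, V.~Milman, S.~Sodin,
{\em Polynomial bounds for large Bernoulli sections of $\ell_1^N$},
Israel J. Math. 156 (2006), 141--155.

\bibitem{blm} J.~Bourgain, J.~Lindenstrauss, V.~D.~Milman,
{\em Minkowski sums and symmetrizations},
Geometric Aspects of Functional Analysis (1986/87), Lecture Notes in Math. 1317,
Springer, 1988, 44--66.

\bibitem{fs} O.~Friedland, S.~Sodin,
{\em An extension of a Bourgain--Lindenstrauss--Milman inequality},
arXiv:0706.2483 (2007).

\bibitem{glr} V.~Guruswami, J.~R.~Lee, A.~Razborov,
{\em Almost Euclidean subspaces of $\ell_1^N$ via expander codes},
Combinatorica 30 (2010), 47--68.

\bibitem{lp} B.~Letwin, A.~R.~Polavarapu,
{\em On the smallest singular value of the product of random and deterministic matrices},
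arXiv:2607.06785 (2026).

\bibitem{lprtv} A.~E.~Litvak, A.~Pajor, M.~Rudelson, N.~Tomczak-Jaegermann, R.~Vershynin,
{\em Euclidean embeddings in spaces of finite volume ratio via random matrices},
J. Reine Angew. Math. 589 (2005), 1--19.

\bibitem{ms} V.~D.~Milman, G.~Schechtman,
{\em Asymptotic Theory of Finite Dimensional Normed Spaces},
Lecture Notes in Math. 1200, Springer, 1986.

\bibitem{r} M.~Rudelson,
{\em Lower estimates for the singular values of random matrices},
C. R. Math. Acad. Sci. Paris 342 (2006), 247--252.

\bibitem{r2} M.~Rudelson,
{\em Recent developments in non-asymptotic theory of random matrices},
arXiv:1301.2382 (2013).

\bibitem{rv} M.~Rudelson, R.~Vershynin,
{\em Smallest singular value of a random rectangular matrix},
Comm. Pure Appl. Math. 62 (2009), 1707--1739.

\bibitem{sst} A.~Sankar, D.~A.~Spielman, S.-H.~Teng,
{\em Smoothed analysis of the condition numbers and growth factors of matrices},
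SIAM J. Matrix Anal. Appl. 28 (2006), 446--476.

\bibitem{s} S.~J.~Szarek,
{\em On the best constants in the Khinchin inequality},
Studia Math. 58 (1976), 197--208.

\bibitem{t} M.~Talagrand,
{\em An isoperimetric theorem on the cube and the Kintchine--Kahane inequalities},
Proc. Amer. Math. Soc. 104 (1988), 905--909.

\bibitem{tv} T.~Tao, V.~Vu,
{\em On random $\pm1$ matrices: singularity and determinant},
Random Structures Algorithms 28 (2006), 1--23.

\end{thebibliography}

\end{document}
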